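\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, enumerate}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newtheorem{question}{Question}[section]

\newcommand\R{\mathbb{R}}
\newcommand{\area}{\operatorname{area}}

\title{Equidistribution of saddle connections by counting triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Dozier's theorem that, on every translation surface, the average of the uniform measures on the saddle connections of length at most $R$ tends to area measure. The hard step is a quadratic upper bound for the number of saddle connections in a sector, which was originally obtained from a system of integral inequalities on moduli space. We obtain it by counting triangles on the surface itself. This also gives an elementary proof of Masur's quadratic upper bound. Apart from basic facts of flat geometry, the only result we quote is the unique ergodicity theorem of Kerckhoff-Masur-Smillie.
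\end{abstract}

\tableofcontents

\section{Introduction}

A billiard ball shot from a corner of a polygonal table will, for countably many directions of the shot, end up in a corner again. One can ask where on the table these finite trajectories spend their time. If the angles of the table are rational multiples of $\pi$, then the table unfolds to a translation surface \cite{kz1975}, and the trajectories become saddle connections. Dozier \cite{dozier2019} proved that the saddle connections of any translation surface are equidistributed on it.

A long saddle connection whose direction is close to a uniquely ergodic direction is nearly equidistributed, and almost every direction is uniquely ergodic. The difficulty is to show that saddle connections do not crowd into the remaining directions. Dozier does this through the recurrence of arcs of $SL_2(\R)$ orbits in moduli space.

Here we do it directly on the surface. We join each saddle connection to a triangle of large area by a chain of boundedly many triangles. The large triangles are easy to count, and few chains start at any one of them.

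\subsection{Basic definitions.}

Let $X$ be a \emph{translation surface}, that is, a closed Riemann surface of genus $g\ge 2$ with a non-zero holomorphic $1$-form, carrying the associated flat metric. We scale $X$ so that the area measure $\lambda$ has mass $1$. The zeroes of the form make up the singular set $\Sigma$. Their cone angles add up to $2\pi d$, where $d=2g-2+|\Sigma|$. A \emph{separatrix} is a straight ray leaving a singular point, continued until it meets a singular point or else forever. There are $d$ separatrices in each oriented direction.

A \emph{saddle connection} is a straight segment $s$ that meets $\Sigma$ exactly in its endpoints. We do not orient saddle connections, so their directions lie in the circle $\R/\pi\mathbb{Z}$. (Orienting them doubles the counts and changes none of the measures on $X$ below.) We write $|s|$ for the length of $s$, and $\mu_s$ for the probability measure on $X$ given by normalized length along $s$.

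We use three basic facts; see \cite{mt2002}, and also \cite[Proposition 2.1]{vorobets2003} for (F2) and \cite{kz1975} for (F3).
\begin{enumerate}[(F1)]
\item Only finitely many saddle connections have length below a given bound. If $\ell$ is the least length of a saddle connection, the open balls of radius $\ell/2$ about the singular points are disjoint Euclidean cones. In particular $\ell\le 2$.
\item Every saddle connection is an edge of a triangulation of $X$ by saddle connections. Every such triangulation has $2d$ faces.
\item In a direction containing no saddle connection, every ray either ends at a singular point or is dense.
\end{enumerate}
We also use the following theorem.
\begin{enumerate}
\item[(KMS)] \cite{kms1986} For Lebesgue almost every direction, the straight-line flow on $X$ in that direction is uniquely ergodic: $\lambda$ is the only invariant Borel probability measure on the set where the flow is defined for all time.
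\end{enumerate}

\subsection{Main results.}

The two theorems below are Theorems 1.1 and 1.2 of \cite{dozier2019}.

\begin{thm}
\label{thm:equidist}
Let $X$ be any translation surface, and let $\mu_R$ be the average of the measures $\mu_s$ over the saddle connections with $|s|\le R$. Then $\mu_R\to\lambda$ weakly as $R\to\infty$.
\end{thm}

For a set $S$ of saddle connections, let $N_S(R)$ be the number of $s\in S$ with $|s|\le R$, and let $\mu_{R,S}$ be the average of their measures $\mu_s$.

\begin{thm}
\label{thm:subset}
If $\liminf_{R\to\infty}N_S(R)/R^2>0$, then $\mu_{R,S}\to\lambda$ weakly as $R\to\infty$.
\end{thm}

\subsection{Upper and lower bounds.}

For an interval $I$ of directions, let $N(X,R,I)$ count the saddle connections with length at most $R$ and direction in $I$.

\begin{thm}[Upper bound]
\label{thm:upper}
There are constants $c_2=c_2(d)\ge 1$ and $C_X$ such that, for every interval $I$ and every $R>0$,
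$$N(X,R,I)\le c_2\,|I|\,R^2+C_X R^{3/2}.$$
\end{thm}

\begin{thm}[Lower bound]
\label{thm:lower}
There is a constant $c_1=c_1(d)>0$ such that, for every interval $I$ and all $R$ large enough in terms of $X$ and $I$,
$$N(X,R,I)\ge c_1\,|I|\,R^2.$$
\end{thm}

\begin{rmk}
These bounds contain Theorems 1.4 and 1.5 of \cite{dozier2019}. They therefore also give Theorem 1.3 there: every weak limit of the normalized counting measures on directions is in the Lebesgue class, with density between $c_1/(\pi c_2)$ and $c_2/(\pi c_1)$.
\end{rmk}

\subsection{Previous work.}

Masur proved that the number of saddle connections lies between two quadratic functions of $R$ \cite{masur1988, masur1990}. Vorobets gave effective bounds of this kind \cite{vorobets2003}. Eskin-Masur \cite{em2001} reproved the upper bound by a system of integral inequalities, using an induction over complexes of short saddle connections. Dozier's upper bound in sectors quotes \cite[Theorem 5.1]{em2001} and adapts the integral inequalities to arcs. One could shorten his argument by quoting more from \cite{em2001}, but the induction over complexes would remain inside the quoted results. In an appendix to \cite{robertson2026}, Dozier shows that the bound in sectors holds once $R\ge C(X,\epsilon)|I|^{-2-\epsilon}$. Theorem \ref{thm:upper} gives it once $R\ge C(X)|I|^{-2}$.

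The plan of combining an upper bound in sectors with (KMS) is Dozier's, and Section \ref{sec:equidist} is a shortened form of his argument. Section \ref{sec:lower} follows his proof of the lower bound, which builds on Masur \cite{masur1988} and Marchese-Trevi\~no-Weil \cite{mtw2016}.

Our contribution is the proof of Theorem \ref{thm:upper}. Several of its ingredients have precedents. Counting saddle connections relative to a shorter one, with a nearly linear bound in the ratio of lengths, goes back to \cite{masur1990, em2001}. Aulicino-Masur-Pan-Su \cite{amps2026} prove sharp bounds of this type on hyperelliptic surfaces, and they multiply such ratios along chains, as we do. The flip in Lemma \ref{lemma:chain} is the splitting of a large branch of a train track. Such flips, and the device of following largest sides from triangle to triangle, are familiar from veering triangulations \cite{bdggs2019, frankel2018}. Lemma \ref{lemma:rectangles} is the usual first return construction, used in the spirit of the three gap theorem and Boshernitzan's work on interval exchanges \cite{boshernitzan1985}.

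\subsection{Outline.}
\begin{itemize}
\item Section \ref{sec:upper} proves the upper bound, assuming Proposition \ref{prop:successors}, which counts the triangles with a given side.
\item Section \ref{sec:lower} deduces the lower bound.
\item Section \ref{sec:equidist} proves Theorems \ref{thm:equidist} and \ref{thm:subset}.
\item Section \ref{sec:successors} proves Proposition \ref{prop:successors}.
\item Section \ref{sec:questions} raises a question about the constant $c_2$.
\end{itemize}

\section{Proof of Theorem \ref{thm:upper} (Upper bound)}
\label{sec:upper}

\paragraph{Heights and triangles.}
Rotate $X$ so that no saddle connection is horizontal. If a non-horizontal segment $s$ has holonomy $\pm(x,y)$ with $y>0$, we call $h(s)=y$ its \emph{height} and $m(s)=x/y$ its \emph{tilt}. We say that $s$ is \emph{steep} if $|m(s)|\le 1$.

A \emph{triangle} is a map from a closed Euclidean triangle to $X$ that is injective on the interior and that, away from the vertices, avoids $\Sigma$ and is a translation in local coordinates. Its area is at most $1$, and its interior does not meet its sides. It is a \emph{saddle triangle} if all three vertices are singular. A saddle triangle has a bottom, a middle and a top vertex. We call the side from bottom to top its \emph{tall side}.

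\begin{defn}
We write $e\to t$, and call $t$ a \emph{successor} of $e$, if some saddle triangle $\Delta$ has $t$ as its tall side and $e$ as another side. We call $e$ a \emph{root} if $t$ and $\Delta$ can be chosen with $\area(\Delta)\ge 1/(2d)$ and $h(t)\le 2h(e)$.
\end{defn}

If $e\to t$, then $h(e)<h(t)$ and
\begin{equation}
\label{eq:tilt}
|m(t)-m(e)|=\frac{2\area(\Delta)}{h(e)h(t)}\le\frac{2}{h(e)^2}.
\end{equation}

The following estimate is proved in Section \ref{sec:successors}.

\begin{prop}
\label{prop:successors}
For $H\ge 1$, a saddle connection $e$ has at most $56d^2H\lceil\log_2(4dH)\rceil$ successors of height at most $H\cdot h(e)$.
\end{prop}

We first show that every steep saddle connection is a bounded number of steps from a root.

\begin{lemma}[Chains]
\label{lemma:chain}
There is $h_0=h_0(X)>0$ such that every steep saddle connection $t$ ends a chain
$$e_0\to e_1\to\dots\to e_k=t,\qquad 1\le k\le 2d,$$
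in which $e_0$ is a root and $h(e_0)\ge h_0$.
\end{lemma}

\begin{proof}
Let $D_H$ be the set of saddle connections of height at most $H$ that fail to cross at least one steep saddle connection. We claim that $D_H$ is finite. Otherwise take distinct $s_n\in D_H$, and steep $t_n$ not crossed by $s_n$. Since $|s_n|\to\infty$, the direction of $s_n$ tends to the horizontal. Along a subsequence, the $s_n$ converge to a horizontal separatrix, and the initial pieces of length $\ell/2$ of the $t_n$ converge to a steep segment. By (F3) the separatrix crosses the interior of this segment. Hence $s_n$ crosses $t_n$ for large $n$, a contradiction.

By (F2) and the claim, among the triangulations having $t$ as an edge there is one that minimizes the sum of the heights of the edges. Since $D_1$ is finite, all its edges have height at least some $h_0>0$ independent of $t$.

No edge $e\neq t$ of this triangulation is the tall side of both adjacent faces. Indeed, the middle vertices of the two faces would then lie on opposite sides of $e$, at levels strictly between those of the endpoints of $e$. The faces would form a strictly convex quadrilateral whose other diagonal has height less than $h(e)$. Replacing $e$ by this diagonal would contradict minimality.

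Now choose a face $\Delta_1$ of area at least $1/(2d)$. Let $e_1$ be its tall side, and let $e_0$ be one of greatest height among its other two sides. Then $e_0$ is a root and $e_0\to e_1$. As long as $e_i\ne t$, let $\Delta_{i+1}$ be the face across $e_i$ from $\Delta_i$, and let $e_{i+1}$ be its tall side. By the previous paragraph $e_i\to e_{i+1}$. Heights increase along the chain, so no face is repeated, and we reach $t$ in at most $2d$ steps.
\end{proof}

The next observation is used both to count roots and to count successors.

\begin{lemma}[Visibility]
\label{lemma:visible}
Let $\sigma$ be a saddle connection or an initial segment of a separatrix, and fix an oriented direction. Consider the triangles with base $\sigma$ whose apex is singular. At most $d$ of them contain a segment in the given direction from the apex to an interior point of $\sigma$.
\end{lemma}

\begin{proof}
Such a segment starts along one of the $d$ separatrices in that direction. It runs through the interior of the triangle, so it ends where this separatrix first meets the interior of $\sigma$. The separatrix therefore determines the position of the apex relative to $\sigma$, and this determines the triangle.
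\end{proof}

\begin{lemma}[Roots]
\label{lemma:roots}
For $r>0$ and an interval $J\subset\R$, at most $8d^3|J|r^2+8d^2$ roots have height at most $r$ and tilt in $J$.
\end{lemma}

\begin{proof}
Let $e$ be such a root, with $\Delta$ and $t$ as in the definition. Then $e$ joins the middle vertex $z$ of $\Delta$ to another vertex $p$. The horizontal segment across $\Delta$ from $z$ to $t$ has length $2\area(\Delta)/h(t)\ge 1/(2dr)$. Let $\sigma$ be its initial piece of length $1/(2dr)$. There are only $2d$ possibilities for $\sigma$, one on each horizontal separatrix.

The triangle with base $\sigma$ and apex $p$ lies in $\Delta$, and it determines $e$. The tilts of the segments from $p$ to $\sigma$ fill an interval with endpoint $m(e)$ and length $|\sigma|/h(e)\ge\epsilon:=1/(2dr^2)$. Assign to $e$ the open subinterval of length $\epsilon$ with endpoint $m(e)$.

The assigned intervals lie in the $\epsilon$-neighborhood of $J$. Each tilt corresponds to two oriented directions, so by Lemma \ref{lemma:visible} no point lies in more than $2d\cdot 2\cdot d=4d^2$ of them. Their number is thus at most $4d^2(|J|+2\epsilon)/\epsilon$.
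\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
In this proof $C$ denotes constants depending only on $d$. Summing Proposition \ref{prop:successors} over dyadic ranges of heights gives
$$\sum_{t\,:\,e\to t}h(t)^{-3/2}\le C\,h(e)^{-3/2}$$
for every $e$. Iterating, the same inequality holds, with a larger $C$, for the sum over all $t$ that can be reached from $e$ in at most $2d$ steps. In particular,
\begin{equation}
\label{eq:descendants}
\text{at most } C\,\bigl(R/h(e)\bigr)^{3/2} \text{ of these $t$ have height at most $R$.}
\end{equation}

Let $J\subset[-1,1]$ be an interval, and let $t$ be a saddle connection with $h(t)\le R$ and $m(t)\in J$. The root $e_0$ given by Lemma \ref{lemma:chain} has height in $(r/2,r]$ for some $r\in\{R,R/2,R/4,\dots\}$ with $r\ge h_0$. By \eqref{eq:tilt}, its tilt is within $16d/r^2$ of $J$. By Lemma \ref{lemma:roots}, each $r$ accounts for at most $C(|J|r^2+1)$ such roots. So by \eqref{eq:descendants} the number of $t$ is at most
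\begin{equation}
\label{eq:steep}
C\sum_{r}\bigl(|J|r^2+1\bigr)(R/r)^{3/2}\le C\,|J|R^2+C\,(R/h_0)^{3/2}.
\end{equation}

Finally, divide the circle of directions into three arcs of length $\pi/3$. There are only countably many saddle connections, so for each arc we can fix a rotation that makes all its directions steep and leaves no saddle connection horizontal. On this arc the tilt is a $2$-Lipschitz function of the direction, and $h(t)\le|t|$. The theorem follows by applying \eqref{eq:steep} to the pieces into which the three arcs cut $I$.
\end{proof}

\section{Proof of Theorem \ref{thm:lower} (Lower bound)}
\label{sec:lower}

As in \cite[Section 3]{dozier2019}, we bound $\sum 1/|s|$ from below, and use the upper bound to discard the short saddle connections.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Assume $|I|>0$. Let $\theta$ lie in the middle third of $I$, and let $R\ge 2$. Contract the direction $\theta$ by the factor $R/2$ and expand the perpendicular direction by the same factor. By (F1) the new surface has a saddle connection $s$ of length at most $2$. On $X$ we have $|s|\le R$, and the component of $s$ perpendicular to $\theta$ is at most $4/R$. So the direction of $s$ is within $2\pi/(R|s|)$ of $\theta$. Since $|s|\ge\ell$, this direction lies in $I$ once $R\ge 6\pi/(\ell|I|)$.

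Thus the middle third of $I$ is covered by arcs of length $4\pi/(R|s|)$, one for each $s$ counted by $N(X,R,I)$. Summing over these $s$,
$$\sum_s\frac{1}{|s|}\ge\frac{|I|R}{12\pi}.$$
Put $\delta=1/(100\pi c_2)$. By Theorem \ref{thm:upper} and a dyadic decomposition, the terms with $|s|\le\delta R$ contribute at most $4c_2\delta|I|R+O_X(R^{1/2})$, which is less than $|I|R/(24\pi)$ for large $R$. Each remaining term is at most $1/(\delta R)$, so $N(X,R,I)\ge\delta|I|R^2/(24\pi)$.
\end{proof}

\section{Proof of Theorem \ref{thm:equidist}}
\label{sec:equidist}

Call a direction \emph{good} if it contains no saddle connection and its flow is uniquely ergodic. By (KMS), almost every direction is good.

\paragraph{Idea of proof.}
The directions of the badly distributed saddle connections cannot accumulate at a good direction. They therefore lie in a compact null set, and the upper bound shows that such a set carries only $o(R^2)$ saddle connections.

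\subsection{Saddle connections near a good direction}

\begin{lemma}
\label{lemma:good}
If the directions of saddle connections $s_n$ converge to a good direction, then $\mu_{s_n}\to\lambda$ weakly.
\end{lemma}

\begin{proof}
Orient the $s_n$ so that their unit tangent vectors $v_n$ converge to a vector $v$. Since $X$ is compact, it suffices to show that any subsequential limit $\mu$ of the $\mu_{s_n}$ equals $\lambda$.

Let $r<\ell/4$. A saddle connection meets each of the cones in (F1) in chords and radii. A chord or radius that comes within $r$ of the tip has length at least $\ell/4$, of which at most $2r$ lies within $r$ of the tip. So every $\mu_{s_n}$ gives mass at most $8r/\ell$ to the open $r$-neighborhood of $\Sigma$. Hence $\mu(\Sigma)=0$.

If $\varphi$ is smooth with compact support in $X\setminus\Sigma$, then $\int\partial_{v_n}\varphi\,d\mu_{s_n}=0$, because $\varphi$ vanishes at both ends of $s_n$. In the limit, $\int\partial_v\varphi\,d\mu=0$. So in every flow box for the direction $v$, the measure $\mu$ is the product of length along the flow lines with a transverse measure. In particular, on each separatrix in direction $\pm v$ it is a constant multiple of length. The constant is zero, since the separatrix is infinite and $\mu$ is finite. Thus $\mu$ is an invariant probability measure on the set where the flow is defined for all time, and $\mu=\lambda$.
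\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorems \ref{thm:equidist} and \ref{thm:subset}]
Fix a continuous function $f$ on $X$ and $\epsilon>0$. Let $B$ be the set of saddle connections $s$ with $|\int f\,d\mu_s-\int f\,d\lambda|\ge\epsilon$, and let $K$ be the closure of their set of directions. By Lemma \ref{lemma:good}, $K$ contains no good direction, so it is a compact set of measure zero.

Given $\eta>0$, cover $K$ by finitely many intervals of total length less than $\eta$. Theorem \ref{thm:upper} gives $\limsup_{R\to\infty}N_B(R)/R^2\le c_2\eta$. Hence $N_B(R)=o(R^2)$. For $S$ as in Theorem \ref{thm:subset},
$$\left|\int f\,d\mu_{R,S}-\int f\,d\lambda\right|\le\epsilon+2\|f\|_\infty\frac{N_B(R)}{N_S(R)}=\epsilon+o(1).$$
This proves Theorem \ref{thm:subset}. By Theorem \ref{thm:lower} we may take $S$ to be the set of all saddle connections, which gives Theorem \ref{thm:equidist}.
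\end{proof}

\section{Proof of Proposition \ref{prop:successors} via first return rectangles}
\label{sec:successors}

\subsection{Outline of proof}

The linear map $(x,y)\mapsto(x-m(e)y,\,y/h(e))$ preserves the horizontal direction, saddle triangles, and ratios of heights. This section does not use the total area of $X$, so we may apply the map and assume that $e=\{0\}\times[0,1]$.

We count the saddle triangles that lie to the right of $e$, have $e$ as a side, and have a tall side of height at most $H$. Call them \emph{admissible}. Those to the left are counted in the same way. An admissible triangle has its apex at a point $(x,y)$ with $x>0$, and we call $x$ its \emph{width}. There are two steps.
\begin{itemize}
\item Each dyadic range of widths contains $O(H)$ admissible triangles.
\item Only $O(\log 2H)$ dyadic ranges occur, because every width is within a factor $O(H)$ of one of boundedly many numbers.
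\end{itemize}

\subsection{Triangles of comparable width}

\begin{lemma}
\label{lemma:dyadic}
For each $a>0$, at most $4dH$ admissible triangles have width in $[a,2a]$.
\end{lemma}

\begin{proof}
The segments from the apex $(x,y)$ to the interior of $e$ point to the left and have slopes $(y-u)/x$ with $0<u<1$. These slopes fill an interval of length $1/x\ge 1/(2a)$ inside $[-H/a,H/a]$. By Lemma \ref{lemma:visible}, no slope lies in more than $d$ of these intervals. So there are at most $d\cdot(2H/a)\cdot 2a=4dH$ of them.
\end{proof}

\subsection{The possible widths}

Follow each of the $2d$ vertical separatrices for length $H$, stopping earlier if it reaches a singular point. Let $\Gamma$ be the union of these closed segments. It contains $\Sigma$ and has length at most $2dH$.

\begin{lemma}
\label{lemma:rectangles}
Up to finitely many segments, $X$ is the union of at most $7d$ open rectangles with horizontal and vertical sides, which are disjoint from $\Gamma$ and whose heights add up to at most $2dH$.
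\end{lemma}

\begin{proof}
By (F3), every horizontal ray meets $\Gamma$. Travel left along each of the $d$ leftward separatrices, and from each of the at most $2d$ non-singular endpoints of the segments of $\Gamma$. In each case mark the first point of $\Gamma$ reached. Removing $\Sigma$, the endpoints and the marked points from $\Gamma$ leaves at most $2d+2d+3d$ open arcs.

A ray going right from a point of such an arc first returns to $\Gamma$ at a point that is neither singular nor an endpoint. So the return time is locally constant on the arc, hence constant, and the arc sweeps out a rectangle. Following the horizontal to the left from an arbitrary point shows that these rectangles cover $X$ up to finitely many segments.
\end{proof}

Let $w_1,\dots,w_n$, with $n\le 7d$, be the widths of these rectangles.

\begin{lemma}
\label{lemma:widths}
The width of every admissible triangle lies in $[w_i,\,4dHw_i]$ for some $i$.
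\end{lemma}

\begin{proof}
Let $\Delta$ be admissible, of width $x$. We claim that an open horizontal segment $L$ that misses $\Gamma$ and meets the interior of $\Delta$ has length at most $x$.

By the definition of $\Gamma$, we can slide $L$ up and down by $H$ without meeting $\Sigma$. This gives an immersed open rectangle $L\times(-H,H)$ free of singular points. Develop it and $\Delta$ into the plane from a point where $L$ meets the interior of $\Delta$. Both sets are convex, so their maps to $X$ agree on the overlap. Hence the rectangle contains no vertex of $\Delta$. But the vertices of $\Delta$ are at vertical distance less than $H$ from $L$, and they have horizontal coordinates $0$ and $x$. So $L$ lies between these two coordinates, which proves the claim.

Let $w_i$ be the greatest width of a rectangle from Lemma \ref{lemma:rectangles} that meets the interior of $\Delta$. By the claim, $w_i\le x$. The rectangles meeting the interior of $\Delta$ cover it up to measure zero, so $x/2=\area(\Delta)\le 2dHw_i$.
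\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition \ref{prop:successors}]
By Lemma \ref{lemma:widths}, the widths of admissible triangles lie in a union of at most $7d\lceil\log_2(4dH)\rceil$ intervals of the form $[a,2a]$. By Lemma \ref{lemma:dyadic}, each of these accounts for at most $4dH$ triangles. Counting both sides of $e$ gives at most $56d^2H\lceil\log_2(4dH)\rceil$ triangles, and each successor in question is the tall side of one of them.
\end{proof}

\section{Open questions}
\label{sec:questions}

Each step along a chain costs a power of $d$, so our proof gives $c_2=d^{O(d)}$. We do not know whether this loss is necessary.

\begin{question}
Does Theorem \ref{thm:upper} hold with $c_2$ bounded by a polynomial in $d$?
\end{question}

\end{document}
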